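\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\Sphere{{\mathbb S}}
\def\Schwartz{{\mathscr S}}
\def\RSZ{{\mathcal R}}
\def\eps{\varepsilon}

\title{A logarithmic maximum principle for the critical SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of global regularity for the critical SQG equation, in any dimension. The gradient bound comes from one kernel estimate and one maximum principle. Together they show that the modulus of continuity $\eps\log(1+|h|/\ell)$ is preserved, for a universal $\eps>0$ and every $\ell>0$. The point is that, at a maximum, the nonlinearity and the dissipation combine into a single linear operator with constant coefficients, whose kernel is positive near the origin. The proof also covers the critical $d$-dimensional Burgers equation.
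\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Must the nonlinearity and the dissipation in the critical surface quasi-geostrophic (SQG) equation
\begin{align*}
\partial_t\theta+u\cdot\nabla\theta+\Lambda\theta=0,\qquad u=\RSZ^\perp\theta,
\end{align*}
be estimated separately? Here $\Lambda=(-\Delta)^{1/2}$, and $\RSZ=\nabla\Lambda^{-1}$ is the vector of Riesz transforms. Consider the finite difference $g(x)=\delta_h\theta(x)=\theta(x+h)-\theta(x)$ at a point $\bar x$ where it is largest. The gradients of $\theta$ at $\bar x$ and at $\bar x+h$ are then the same vector $p$, and the equation for $g$ at $\bar x$ reads
\begin{align}
\partial_t g+(\Lambda+b\cdot\RSZ)g=0, \label{eq:intro}
\end{align}
where $b$ is $p$ turned by a right angle. The kernel of $\Lambda+b\cdot\RSZ$ is a multiple of
\begin{align*}
\frac{1+b\cdot y}{|y|^{d+1}},
\end{align*}
which is positive for $|y|<1/|b|$. Thus the singular part of the velocity is harmless, and only a tail is left to estimate. If $\theta$ touches a modulus of continuity $\omega$ at the pair $\bar x$, $\bar x+h$, then $|b|=\omega'(|h|)$. For $\omega(s)=\eps\log(1+s)$ the tail begins at distance $(1+|h|)/\eps$, and it is negligible when $\eps$ is small. This modulus is Lipschitz at the origin, so it controls the gradient. It is also unbounded, so after a dilation it accommodates data of any size.

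We use this observation to reprove the theorem that critical SQG has a unique global smooth solution for every $\theta_0\in\Schwartz(\RR^d)$. This is the principal application in the paper of Constantin and Vicol on nonlinear maximum principles \cite[Theorem 3.4]{CV}, and it is Theorem~\ref{thm:SQG} below. In two dimensions the proof gives
\begin{align}
\|\nabla\theta(\cdot,t)\|_{L^\infty}\le \|\nabla\theta_0\|_{L^\infty}\,e^{100\|\theta_0\|_{L^\infty}}\qquad\mbox{for all } t\ge0. \label{eq:intro:bound}
\end{align}
We also recover their theorem on the critical Burgers equation. We do not revisit their results on the Euler and Boussinesq equations.

Global regularity for critical SQG was first proved by Kiselev, Nazarov and Volberg \cite{KNV}, and independently by Caffarelli and Vasseur \cite{CaV}. The proof in \cite{KNV}, extended to the whole plane in \cite{DD}, propagates a Lipschitz modulus of continuity made of two pieces. It requires a modulus of continuity for $u$, a reflection argument that reduces the dissipation to one-dimensional integrals, a separate argument on the diagonal, and a comparison of the resulting integrals in two regimes. The proofs in \cite{CaV}, by De Giorgi's method, and in \cite{KN2}, by duality, establish H\"older continuity and then improve it. The proofs by nonlinear maximum principles also have two stages. One first propagates the ``only small shocks'' property \cite{CV}, or a H\"older norm with small exponent \cite{CTV}, and one then bounds the gradient. Each stage needs a lower bound for the dissipation and an upper bound for the velocity. The shortest proof of this type known to us is due to Caselli \cite{Cas}, who derives these four bounds from a harmonic extension identity of \cite{CG}. In the present proof the four bounds are replaced by one, Theorem~\ref{thm:lower}, and the two stages by one, Theorem~\ref{thm:log}. No intermediate regularity, pointwise Leibniz identity, or extension is needed, and there are no cases to distinguish.

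The ingredients have clear precedents. The strategy of propagating an unbounded Lipschitz modulus is that of \cite{KNV}, and moduli of logarithmic growth appear in \cite{KNS,DKSV}. Truncating a kernel at a maximum and then integrating by parts is the device of \cite[Section 2]{CV}. Kiselev \cite{K} showed that the dissipation controls the singular part of the velocity increment at a touching point, and he allowed moduli with $\omega(0)>0$. The positivity near the origin of the kernel of $\Lambda+b\cdot\RSZ$ was used by Kiselev and Nazarov \cite{KN1} to bound $\|\theta\|_{L^\infty}$ in the presence of a linear dispersive term; see also \cite[Remark 5.4]{CV}. Avoiding the diagonal by working at a strictly positive maximum is customary for viscosity solutions \cite{IL}. Finally, the double exponential gradient bound of \cite{KNV} was already improved to a single exponential by Choi \cite{Choi}. Our contribution is to read the nonlinearity itself as a dispersive term, as in \eqref{eq:intro}, and to apply the truncation argument to the combined operator.

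Constants denoted by $c,c_0,c_1,\ldots$ depend only on the dimension and, where one is present, on a Sobolev index. Constants denoted by $C$ may also depend on the $L^2$ and $W^{1,\infty}$ norms of the datum. We write $H^\infty=\bigcap_k H^k(\RR^d)$, a space which contains $\Schwartz(\RR^d)$.

\section{A nonlinear maximum principle for \texorpdfstring{$\Lambda+b\cdot\RSZ$}{the combined operator}}\label{sec:max}

The classical integral representations of $\Lambda$ and of $\RSZ=\nabla\Lambda^{-1}$ (see \cite{CC} and \cite[Chapter III]{S}) are
\begin{align}
\Lambda g(x)=c_0\, P.V.\int_{\RR^d}\frac{g(x)-g(x-y)}{|y|^{d+1}}\,dy,\qquad
\RSZ g(x)=c_0\, P.V.\int_{\RR^d}\frac{g(x)-g(x-y)}{|y|^{d+1}}\,y\,dy, \label{eq:kernels}
\end{align}
for $g\in H^\infty$. Both carry the constant of the Poisson kernel, $c_0=\Gamma(\frac{d+1}{2})\pi^{-(d+1)/2}$. The principal value is the limit of the integrals over $\rho<|y|<1/\rho$ as $\rho\to0$. Hence, for $b\in\RR^d$,
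\begin{align}
(\Lambda+b\cdot\RSZ)g(x)=c_0\,P.V.\int_{\RR^d}\bigl(g(x)-g(x-y)\bigr)\frac{1+b\cdot y}{|y|^{d+1}}\,dy. \label{eq:combined}
\end{align}
Given a non-decreasing function $\omega\colon[0,\infty)\to[0,\infty)$, we say that $f$ {\em obeys} $\omega$ if $|f(x)-f(y)|\le\omega(|x-y|)$ for all $x,y$. We do not require $\omega(0)=0$.

\begin{theorem}[\bf Lower bound at a maximum]\label{thm:lower}
Let $f\in H^\infty$ obey $\omega$, let $h\in\RR^d$, and suppose that $g=\delta_hf$ has a global maximum at $\bar x$. If $r>0$ and $|b|\le1/r$, then
\begin{align}
(\Lambda+b\cdot\RSZ)g(\bar x)\ge\frac{c_1}{r}\left(g(\bar x)-(2d+3)\,|h|\int_r^\infty\frac{\omega(s)}{s^2}\,ds\right), \label{eq:lower}
\end{align}
where $c_1=c_0\sigma$ and $\sigma=(1+1/d)\,|\Sphere^{d-1}|$.
\end{theorem}

If $g(\bar x)>0$, then taking $b=0$ and $\omega\equiv2\|f\|_{L^\infty}$ and optimizing in $r$ gives $\Lambda g(\bar x)\ge g(\bar x)^2/(c|h|\|f\|_{L^\infty})$. This is the finite difference form of the nonlinear lower bound of \cite{CV}. The proof below follows the proof of that bound, and the term $b\cdot\RSZ$ requires no additional step.

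\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let
\begin{align*}
K_0(y)=\max\{|y|,r\}^{-d-1},\qquad K(y)=(1+b\cdot y)K_0(y).
\end{align*}
The kernel in \eqref{eq:combined} equals $K$ for $|y|\ge r$. It is at least $K$ for $|y|<r$, because $1+b\cdot y\ge0$ there. Moreover $g(\bar x)-g(\bar x-y)\ge0$, and $P.V.\int K=\int K_0=\sigma/r$ since $yK_0(y)$ is odd. Therefore
\begin{align}
\frac1{c_0}(\Lambda+b\cdot\RSZ)g(\bar x)\ge\frac{\sigma}{r}\,g(\bar x)-P.V.\int_{\RR^d}K(y)\,g(\bar x-y)\,dy. \label{eq:truncated}
\end{align}
The function $K$ is Lipschitz, it is $O(|y|^{-d})$ at infinity, and almost everywhere
\begin{align*}
|\nabla K|\le |b|K_0+(d+1)\Bigl(\frac1{|y|}+|b|\Bigr)K_0\,{\mathbf 1}_{|y|>r}\le\frac{2d+3}{r}K_0.
\end{align*}
We may thus integrate by parts, the boundary term on $|y|=1/\rho$ being $O(\rho)$. For every $z\in\RR^d$ we obtain
\begin{align}
\left|P.V.\int_{\RR^d}K(y)\nabla f(z-y)\,dy\right|
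&=\left|\int_{\RR^d}\nabla K(y)\bigl(f(z-y)-f(z)\bigr)\,dy\right|\notag\\
&\le\frac{2d+3}{r}\int_{\RR^d}K_0(y)\,\omega(|y|)\,dy
\le\frac{(2d+3)\sigma}{r}\int_r^\infty\frac{\omega(s)}{s^2}\,ds. \label{eq:tail}
\end{align}
In the last step we used polar coordinates, and the bound $\omega(|y|)\le\omega(r)\le r\int_r^\infty\omega(s)s^{-2}ds$ for $|y|<r$. Now write $g(\bar x-y)=\int_0^1h\cdot\nabla f(\bar x+\tau h-y)\,d\tau$ in \eqref{eq:truncated}, and apply \eqref{eq:tail} with $z=\bar x+\tau h$. This gives \eqref{eq:lower}.
\end{proof}

For a logarithmic $\omega$ the tail term in \eqref{eq:lower} is a fraction of the main term. Fix, once and for all, a number $\eps=\eps(d)\in(0,1)$ so small that
\begin{align}
\eta:=(2d+3)\,\eps\Bigl(2+\log\frac2\eps\Bigr)<1. \label{eq:eps}
\end{align}
For $d=2$ we take $\eps=1/50$, for which $\eta<0.93$.

\begin{corollary}[\bf Lower bound for a logarithmic modulus]\label{cor:log}
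Let $f\in H^\infty$ obey $\omega(s)=m+\kappa\log(1+s)$, where $m,\kappa\ge0$, and suppose that $g=\delta_hf$ satisfies $g(\bar x)=\omega(|h|)$. Then
\begin{align*}
(\Lambda+b\cdot\RSZ)g(\bar x)\ge\frac{c_2\,g(\bar x)}{1+|h|}\qquad\mbox{whenever}\qquad|b|\le\frac{\eps}{1+|h|},
\end{align*}
where $c_2=c_1\eps(1-\eta)>0$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
The point $\bar x$ is a global maximum of $g$, so Theorem~\ref{thm:lower} applies with $r=(1+|h|)/\eps$. For $\lambda\ge1$ we have $1+r\lambda\le2r\lambda$, and hence $\omega(r\lambda)\le\omega(|h|)+\kappa\log(2\lambda/\eps)$. It follows that
\begin{align*}
|h|\int_r^\infty\frac{\omega(s)}{s^2}\,ds=\frac{|h|}{r}\int_1^\infty\frac{\omega(r\lambda)}{\lambda^2}\,d\lambda
\le\frac{\eps|h|}{1+|h|}\left(\omega(|h|)+\kappa\Bigl(1+\log\frac2\eps\Bigr)\right)
\le\eps\Bigl(2+\log\frac2\eps\Bigr)\omega(|h|),
\end{align*}
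because $\kappa|h|/(1+|h|)\le\kappa\log(1+|h|)\le\omega(|h|)$. So the right side of \eqref{eq:lower} is at least $c_1(1-\eta)g(\bar x)/r$.
\end{proof}

\section{Application to the critical SQG equation}\label{sec:SQG}

In $\RR^d$, $d\ge2$, the initial value problem for critical SQG is
\begin{align}
\partial_t\theta+u\cdot\nabla\theta+\Lambda\theta=0,\qquad u=\RSZ^\perp\theta=J\RSZ\theta,\qquad\theta(\cdot,0)=\theta_0. \label{eq:SQG}
\end{align}
Here $J$ is a constant antisymmetric matrix, so that $\nabla\cdot u=0$. For $d=2$ it is the rotation by a right angle. We assume that the operator norm of $J$ is at most $1$, which can always be arranged by multiplying $\theta$ by a constant. By a {\em smooth solution} on $[0,T]$ we mean a solution that lies in $C([0,T];H^k)$ for every $k$. By the equation, all its time derivatives then lie in these spaces too.

\begin{theorem}[\bf Logarithmic maximum principle]\label{thm:log}
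Let $\theta$ be a smooth solution of \eqref{eq:SQG} on $[0,T]$, and let $\ell>0$. If the bound
\begin{align}
|\theta(x+h,t)-\theta(x,t)|\le\eps\log\Bigl(1+\frac{|h|}{\ell}\Bigr)\qquad\mbox{for all }x,h\in\RR^d \label{eq:modulus}
\end{align}
holds at $t=0$, then it holds for all $t\in[0,T]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Since $\theta(\ell x,\ell t)$ is also a solution, we may take $\ell=1$. By the symmetry between $x$ and $x+h$, it suffices to show that
\begin{align*}
v(x,h,t)=\theta(x+h,t)-\theta(x,t)-\eps\log(1+|h|)
\end{align*}
is nowhere positive on $\RR^d\times\RR^d\times[0,T]$. Suppose that $m=\sup v>0$.

The function $\theta$ is bounded and tends to $0$ as $|x|\to\infty$, uniformly on $[0,T]$, because it is a continuous curve in $H^k$ with $k>d/2$. On the set $\{v\ge m/2\}$ the first property bounds $h$, and the second then bounds $x$. Thus the supremum is attained at some point $(\bar x,\bar h,\bar t)$. As $m>0$, we have $\bar h\ne0$ and $\bar t>0$. At this point, therefore, $\nabla_xv=\nabla_hv=0$ and $\partial_tv\ge0$.

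Let $f=\theta(\cdot,\bar t)$ and $g=\delta_{\bar h}f$. By the definition of $m$, the function $f$ obeys $\omega(s)=m+\eps\log(1+s)$, and $g(\bar x)=\omega(|\bar h|)>0$. The conditions $\nabla_xv=\nabla_hv=0$ say that
\begin{align*}
\nabla f(\bar x)=\nabla f(\bar x+\bar h)=p,\qquad\mbox{where}\qquad p=\frac{\eps}{1+|\bar h|}\,\frac{\bar h}{|\bar h|}.
\end{align*}
We subtract the equation at $\bar x$ from the equation at $\bar x+\bar h$. Since $\delta_{\bar h}u=J\RSZ g$, we find
\begin{align*}
0\le\partial_tv(\bar x,\bar h,\bar t)=-\Lambda g(\bar x)-p\cdot J\RSZ g(\bar x)=-(\Lambda+b\cdot\RSZ)g(\bar x),\qquad b=J^{\mathsf T}p.
\end{align*}
But $|b|\le\eps/(1+|\bar h|)$, so the right side is strictly negative by Corollary~\ref{cor:log}. This is a contradiction.
\end{proof}

\begin{corollary}[\bf Uniform gradient bound]\label{cor:gradient}
Every smooth solution of \eqref{eq:SQG} on $[0,T]$ satisfies
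\begin{align}
\|\nabla\theta(\cdot,t)\|_{L^\infty}\le\|\nabla\theta_0\|_{L^\infty}\exp\Bigl(\frac{2\|\theta_0\|_{L^\infty}}{\eps}\Bigr). \label{eq:gradient}
\end{align}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:gradient}]
Let $a=2\|\theta_0\|_{L^\infty}/\eps$, and take any $L>e^a\|\nabla\theta_0\|_{L^\infty}$. The number $z=|\delta_h\theta_0(x)|/\eps$ lies in $[0,a]$, so $e^z\le1+e^az\le1+L|h|/\eps$. This is \eqref{eq:modulus} at $t=0$, with $\ell=\eps/L$. Theorem~\ref{thm:log} now gives $|\delta_h\theta(x,t)|\le\eps|h|/\ell=L|h|$ for all $t\in[0,T]$.
\end{proof}

For $d=2$ this is \eqref{eq:intro:bound}. The main result follows.

\begin{theorem}[\bf Global regularity for critical SQG]\label{thm:SQG}
For every $\theta_0\in H^\infty$, and in particular for every $\theta_0\in\Schwartz(\RR^d)$, the problem \eqref{eq:SQG} has a unique smooth solution on $[0,\infty)$. It satisfies \eqref{eq:gradient} for all $t\ge0$.
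\end{theorem}

What remains is the standard passage from a gradient bound to a global solution, by the energy method \cite{BKM,MB}. We include it for completeness. It uses the classical calculus inequality \cite[Lemma 3.4]{MB}
\begin{align}
\|\partial^\beta(FG)-F\partial^\beta G\|_{L^2}\le c\bigl(\|\nabla F\|_{L^\infty}\|G\|_{H^{k-1}}+\|F\|_{H^k}\|G\|_{L^\infty}\bigr), \label{eq:calculus}
\end{align}
valid for $F,G\in H^\infty$, integers $k\ge1$, and $|\beta|\le k$.

\begin{proof}[Proof of Theorem~\ref{thm:SQG}]
{\em Uniqueness.} The difference $w=\widetilde\theta-\theta$ of two smooth solutions satisfies
\begin{align}
\partial_tw+\Lambda w=-\widetilde u\cdot\nabla w-J\RSZ w\cdot\nabla\theta. \label{eq:difference}
\end{align}
Since $\nabla\cdot\widetilde u=0$, pairing with $w$ gives
\begin{align}
\frac12\frac{d}{dt}\|w\|_{L^2}^2\le\|\nabla\theta\|_{L^\infty}\|w\|_{L^2}^2, \label{eq:stability}
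\end{align}
and uniqueness follows from Gr\"onwall's inequality.

{\em Local existence.} By \eqref{eq:calculus} and $\nabla\cdot u=0$, smooth solutions satisfy, for every integer $k\ge1$,
\begin{align}
\frac12\frac{d}{dt}\|\theta\|_{H^k}^2+\|\Lambda^{1/2}\theta\|_{H^k}^2\le c\bigl(\|\nabla u\|_{L^\infty}+\|\nabla\theta\|_{L^\infty}\bigr)\|\theta\|_{H^k}^2. \label{eq:energy}
\end{align}
Fix an integer $k_0>d/2+2$, and let $\Pi_n$ be the Fourier projection onto $|\xi|\le n$. The problem
\begin{align*}
\partial_t\theta^n+\Pi_n(u^n\cdot\nabla\theta^n)+\Lambda\theta^n=0,\qquad u^n=J\RSZ\theta^n,\qquad\theta^n(\cdot,0)=\Pi_n\theta_0,
\end{align*}
is a locally Lipschitz ODE in $\Pi_nL^2$, and its solution also satisfies \eqref{eq:energy}. By the Sobolev embedding and \eqref{eq:energy} with $k=k_0$, the $\theta^n$ exist and are uniformly bounded in $H^{k_0}$ on $[0,T_0]$, where $T_0=c_3/(1+\|\theta_0\|_{H^{k_0}})$. By \eqref{eq:energy} again, they are uniformly bounded in each $H^k$ on the same interval. Consequently $\theta^n$ solves the SQG equation up to the error $(1-\Pi_n)(u^n\cdot\nabla\theta^n)$, which is $O(1/n)$ in $L^2$. Estimate \eqref{eq:stability}, with these errors added, shows that $\theta^n$ is Cauchy in $C([0,T_0];L^2)$. By interpolation it is Cauchy in each $C([0,T_0];H^k)$, and the limit is a smooth solution.

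{\em Continuation.} Let $[0,T_*)$ be the maximal interval of existence of the smooth solution. In the formula \eqref{eq:kernels} for $\RSZ\partial_j\theta$, use the mean value theorem for $|y|<\rho$, bound the integrand directly for $\rho<|y|<1/\rho$, and integrate by parts for $|y|>1/\rho$. For $0<\rho<1$ this gives
\begin{align*}
\|\nabla u\|_{L^\infty}\le c\rho\|\theta\|_{W^{2,\infty}}+c\|\nabla\theta\|_{L^\infty}\log(1/\rho).
\end{align*}
For $k\ge k_0$ we choose $\rho=1/(e+\|\theta\|_{H^k})$, and deduce from \eqref{eq:gradient} and \eqref{eq:energy} that
\begin{align}
\frac12\frac{d}{dt}\|\theta\|_{H^k}^2+\|\Lambda^{1/2}\theta\|_{H^k}^2\le C\|\theta\|_{H^k}^2\log\bigl(e+\|\theta\|_{H^k}\bigr)\qquad\mbox{on }[0,T_*). \label{eq:energy:log}
\end{align}
If $T_*$ were finite, $\|\theta\|_{H^{k_0}}$ would therefore stay bounded on $[0,T_*)$. Local existence, applied at a time close to $T_*$, would then extend the solution past $T_*$. Hence $T_*=\infty$.
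\end{proof}

\begin{remark}[\bf Lipschitz data]\label{rem:Lipschitz}
It is noted in \cite{CV} that Lipschitz data with enough decay are admissible. Here $\theta_0\in L^2\cap W^{1,\infty}$ suffices: for every $T$ there is a unique solution in $C([0,T];L^2)\cap L^\infty(0,T;W^{1,\infty})$, it satisfies \eqref{eq:gradient}, and it is smooth for $t>0$.

To see this, mollify $\theta_0$. The resulting smooth solutions have $L^2$ norm at most $\|\theta_0\|_{L^2}$ and satisfy \eqref{eq:gradient}. They are thus bounded in $W^{1,\infty}$, and by \eqref{eq:stability} they converge in $C([0,T];L^2)$ to a solution. For each of them, and for $k\ge k_0$, the quantity $Y=\|\theta\|_{H^k}^2$ satisfies the interpolation inequality
\begin{align*}
Y^{1+\frac1{2k}}\le c\|\theta_0\|_{L^2}^{1/k}\bigl(Y+\|\Lambda^{1/2}\theta\|_{H^k}^2\bigr).
\end{align*}
So \eqref{eq:energy:log} gives $Y'\le C-C^{-1}Y^{1+\frac1{2k}}$. Hence $Y\le C(1+t^{-2k})$ uniformly in the mollification, and the limit is smooth for $t>0$. For uniqueness, note that in the stated class the right side of \eqref{eq:difference} lies in $L^\infty(0,T;L^2)$, and that $\int\widetilde u\cdot\nabla(w^2)\,dx=0$ because $w^2\in H^1$. Pairing \eqref{eq:difference} with $\Pi_nw$ and letting $n\to\infty$ gives \eqref{eq:stability} in integrated form.
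\end{remark}

\begin{remark}[\bf Periodic data]\label{rem:periodic}
The formulas \eqref{eq:kernels} hold for smooth periodic functions, regarded as functions on $\RR^d$ (see \cite{CZ} and \cite[Section 2]{CTV}). The integrations by parts against kernels used only that the function is bounded. Decay was used to attain the supremum of $v$ in $x$, and on the torus this follows from compactness. The same proof therefore gives Theorem~\ref{thm:SQG} for $\theta_0\in C^\infty(\TT^d)$, with the same bound \eqref{eq:gradient}. For $d=2$ this is the setting of \cite{KNV,Cas}.
\end{remark}

\section{Application to the critical Burgers equation}\label{sec:Burgers}

The case $b=0$ of Corollary~\ref{cor:log} is enough for the equation
\begin{align}
\partial_tu+u\cdot\nabla u+\Lambda u=0,\qquad u(\cdot,0)=u_0\colon\RR^d\to\RR^d,\qquad d\ge1, \label{eq:Burgers}
\end{align}
and it yields \cite[Theorem 4.1]{CV}.

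\begin{theorem}[\bf Global regularity for critical Burgers]\label{thm:Burgers}
For every $u_0\in H^\infty$ the problem \eqref{eq:Burgers} has a unique smooth solution on $[0,\infty)$. With $\kappa=c_2/2$, it satisfies $\|\nabla u(\cdot,t)\|_{L^\infty}\le\|\nabla u_0\|_{L^\infty}\exp(2\|u_0\|_{L^\infty}/\kappa)$, where $\nabla u$ is measured in the operator norm.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Burgers}]
We claim that smooth solutions on $[0,T]$ preserve the bound $|\delta_hu|\le\kappa\log(1+|h|/\ell)$. Take $\ell=1$, and let $m$ be the supremum of
\begin{align*}
v=\nu\cdot\delta_hu(x,t)-\kappa\log(1+|h|)
\end{align*}
over $x$, $h$, $t$ and unit vectors $\nu$. If $m>0$, then as in the proof of Theorem~\ref{thm:log} it is attained at a point $(\bar x,\bar h,\bar t,\bar\nu)$ with $\bar h\ne0$ and $\bar t>0$. Put $f=\bar\nu\cdot u(\cdot,\bar t)$ and $g=\delta_{\bar h}f$. Then $f$ obeys $\omega(s)=m+\kappa\log(1+s)$, and $g(\bar x)=\omega(|\bar h|)=|\delta_{\bar h}u(\bar x,\bar t)|$, the last equality holding because $\bar\nu$ is optimal. Also $\nabla f(\bar x)=\nabla f(\bar x+\bar h)=p$, with $|p|=\kappa/(1+|\bar h|)$. Corollary~\ref{cor:log} now gives the contradiction
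\begin{align*}
0\le\partial_tv=-\Lambda g(\bar x)-p\cdot\delta_{\bar h}u(\bar x,\bar t)\le\frac{(\kappa-c_2)\,g(\bar x)}{1+|\bar h|}<0.
\end{align*}
This proves the claim, and the gradient bound follows as in Corollary~\ref{cor:gradient}.

By \eqref{eq:calculus} and an integration by parts, $\frac{d}{dt}\|u\|_{H^k}^2\le c\|\nabla u\|_{L^\infty}\|u\|_{H^k}^2$. Likewise, the difference $w=\widetilde u-u$ of two solutions satisfies $\frac{d}{dt}\|w\|_{L^2}^2\le c(\|\nabla u\|_{L^\infty}+\|\nabla\widetilde u\|_{L^\infty})\|w\|_{L^2}^2$. With these in place of \eqref{eq:energy} and \eqref{eq:stability}, uniqueness and local existence follow as in the proof of Theorem~\ref{thm:SQG}. The gradient bound keeps $\|u\|_{H^{k_0}}$ bounded on bounded time intervals, so the solution is global.
\end{proof}

\end{document}
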